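# Mixed Mass–spin Re-Parameterizations for Exact Parameter Estimation of Inspiral Signals at Any Signal-to-Noise Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlations between masses and spins slow down the parameter estimation of compact binaries. Lee, Morisaki and Tagoshi weakened them with one fixed set of sampling parameters, which left 48–717 Markov chain iterations per independent sample for binary neutron stars. We use instead a random mixture of all the sets obtained by exchanging physical parameters for principal components of the phase. The resulting sampler returns exactly independent posterior samples at any post-Newtonian order, with spins and tides, and without the Fisher approximation. Averaged over injections, it needs at most $(1+\Delta/\sqrt{2\pi})^K$ likelihood evaluations per sample, where $K$ counts phase coefficients and $\Delta$ is the spacing of a table. The mean number of parameter conversions per sample is also bounded independently of the signal-to-noise ratio $\rho$ and the noise spectrum. With an arbitrarily small failure probability, the table takes $O((\ln\rho)^{K/2})$ evaluations. In contrast, Gaussian random walks in the earlier parameters need at least of order $\rho/\sqrt{\ln\rho}$ iterations per sample at second post-Newtonian order. All results are analytic.

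## I. Introduction

Hundreds of compact binary coalescences have been observed since the first detection of gravitational waves [1], among them a binary neutron star (BNS) merger with an electromagnetic counterpart [2]. Each event calls for a Bayesian estimate of its parameters, and future detectors will deliver both more signals and much louder ones.

A long-standing obstacle is the correlation of masses and spins [3]. Lee, Morisaki and Tagoshi [4] replaced the chirp mass and the primary spin by two principal components $\mu_1,\mu_2$ of the 1.5 post-Newtonian (PN) phase. In their BNS tests, this reduced the integrated auto-correlation time (IAT) of Markov chain Monte Carlo by one to two orders of magnitude, to between 47.8 and 717. Roulet *et al.* treated the extrinsic parameters [5], and later rescaled the secondary spin to regularize the boundaries [6].

Other methods avoid Markov chains. They include neural proposals [6, 7] and rejection sampling with an envelope estimated from trial draws [8]. The closest to ours is that of Nitz [9], who tiles waveform space, sorts about $10^8$ stored prior samples into the tiles, and weights the tiles by their likelihood. He reports a median BNS efficiency of 35%, which falls as the signal-to-noise ratio (SNR) grows. The efficiencies of all these methods are empirical. Noise-independent guarantees are known for posteriors that concentrate at a point or on a linear manifold [10], but the mass–spin posterior is curved, cut by prior boundaries, and singular at equal masses.

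In this paper we mix all re-parameterizations of the kind introduced in Ref. [4], and prove three results.

1. The mixture gives exactly independent samples. Their mean cost is bounded uniformly in the SNR and the noise spectrum, and the number of likelihood evaluations per sample can be brought arbitrarily close to one (Theorem 1).
2. The set-up cost grows only as a power of the logarithm of the SNR, and no prior samples are stored (Theorem 2).
3. Gaussian random walks in the parameters of Refs. [4, 6] admit no such uniform bound (Theorem 3).

Several ingredients are borrowed. Flat phase coordinates come from template placement [11], and adaptive grids are used in Ref. [12]. Mixing coordinate systems is the idea of multichannel Monte Carlo [13]. Solving randomly chosen equations appears in fiducial inference [14] and in sampling algebraic manifolds [15]. Lemma 2 is due to Mourtada [16]. The main new step is Lemma 1, whose proof adapts covering arguments from tame geometry [17].

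Section II fixes notation and explains why one set of parameters is not enough. Section III constructs the sampler, Sec. IV bounds its cost, and Sec. V concludes.

## II. Background

### A. Parameter estimation and its cost

The data are $d=h+n$, with stationary Gaussian noise of power spectral density (PSD) $S_n$. On a band $0<f_{\min}\le f\le f_{\max}$ we use
$$
(g,h)=4\,\Re\int \frac{\tilde g^*\tilde h}{S_n}\,df,\qquad \|h\|^2=(h,h),
$$
summed over detectors.

We divide the parameters into sampled ones $\theta$ and marginalized ones $\xi$, with independent priors. The prior box of $\theta$ is rescaled to $\Theta=(0,1)^\nu$, where the prior density obeys $p(\theta)\le p_{\max}$. The likelihood ratio, its marginal and the evidence are
$$
\Lambda=e^{(d,h)-\|h\|^2/2},\qquad L=\int\Lambda\,p(d\xi),\qquad Z=\int_\Theta L\,p\,d\theta. \tag{1}
$$
The posterior is $\pi=pL/Z$.

A Markov chain with auto-correlation function $\hat c$ needs $\mathrm{IAT}=1+2\sum_{\tau\ge1}\hat c(\tau)$ iterations per independent sample. In Ref. [4], an iteration costs one parameter conversion and at most one likelihood evaluation. We count the same two operations.

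### B. Correlation between masses and spins

Let $M=m_1+m_2$, $q=m_2/m_1\le1$, $\delta=(1-q)/(1+q)$, $\eta=(1-\delta^2)/4$ and $\mathcal M=M\eta^{3/5}$. Aligned spins $\chi_i$ first enter the phase through
$$
\beta=\frac1{12}\sum_{i=1}^2\Big[113\frac{m_i^2}{M^2}+75\eta\Big]\chi_i. \tag{2}
$$

The data fix some combinations of these parameters, and only the prior limits the others. Which combinations are measured depends on the SNR, the prior width and the position in parameter space.

For example, near equal masses the 1.5PN phase depends on $\delta$ quadratically at fixed $\beta$. As a model, let $\theta\in(0,1)$ be uniform and let $z=\rho\theta^2$ be measured to unit accuracy. Uniform draws of $\theta$ rarely fit the data. Uniform draws of $z$ require the unbounded weight $1/(2\rho\theta)$. An equal mixture of the two has a weight proportional to $1/(1+2\rho\theta)$. The suprema of this weight over the intervals $j\le z<j+1$ sum to at most
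$$
1+\sum_{1\le j\le\rho}\frac1{2\sqrt{\rho j}}\le2
$$
for every $\rho$. Lemma 1 shows that such a bound holds for every closed-form phase model.

## III. Methodology

We first write the waveform in flat phase coordinates. We then define the mixed parameters and the sampler, and finally extend both to networks.

### A. Restricted post-Newtonian waveform

For one detector and any PN order,
$$
\tilde h=a\,\hat h(f)\,e^{-i[\varphi+\Psi]},\qquad \Psi=\sum_{i=1}^K\psi_i(\theta)\,g_i(f). \tag{3}
$$
Here $\hat h\propto f^{-7/6}$ has unit norm, and the $g_i$ are distinct nonconstant functions of the form $f^{k/3}\ln^l f$. One of them is $f$, with coefficient $2\pi t_c$. The vector $\theta$ contains $\mathcal M$, $q$, the spins, any tidal parameters and the merger time $t_c$.

We marginalize over $\xi=(a,\varphi)$, where $\varphi$ is uniform and the SNR $a$ has any prior with $a\le\rho$. Independence of $a$ and $\theta$ holds, for example, for a power-law distance prior with limits placed on $d_L/\mathcal M^{5/6}$.

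Put $\langle g\rangle=4\int|\hat h|^2g\,df/S_n$, and let $e_1,\dots,e_K$ be an orthonormal basis for the span of the $g_i-\langle g_i\rangle$. Define $x_j=\rho\langle e_j\Psi\rangle$. Absorbing $\langle\Psi\rangle$ into $\varphi$ leaves $\varphi$ uniform and gives
$$
h=H(x,\xi)=a\,\hat h\,\exp\Big[-i\varphi-\frac i\rho\sum_jx_je_j\Big]. \tag{4}
$$
At 1.5PN order, three of the $x_j$ can be taken proportional to $\mu_1,\mu_2,\mu_3$ of Ref. [4]. We regard $L$ as a function of $x$. The bounding box of $x(\Theta)$ is denoted by $\mathcal R$, and its sides by $R_j$.

The sampler uses two properties.

- **(P1)** $\|H(x,\xi)-H(x',\xi)\|\le|x-x'|$ for every $\xi$. This follows from $|e^{is}-e^{is'}|\le|s-s'|$ and $a\le\rho$.
- **(P2)** $x=A\psi(\theta)$, where $A$ is a matrix and $\psi$ is definable. The SNR and the PSD enter this map only through $A$.

"Definable" refers to the o-minimal structure $\mathbb R_{\rm an,exp}$ [18]. It includes all finite expressions built from arithmetic, powers, $\exp$, $\ln$, analytic functions on compact boxes, and case distinctions. It is preserved by derivatives, projections and suprema. We need three standard facts [18].

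- **(D1)** The sets in a definable family have a uniformly bounded number of connected components.
- **(D2)** One can select a point from each nonempty set of a definable family by a definable function of its parameters.
- **(D3)** A definable function is $C^1$ on an open subset of its domain whose complement in the domain has measure zero.

### B. Mixed sampling parameters

Cover $\mathcal R$ by half-open cubic cells $B$ of side $\Delta$. Let $z$ be $x/\Delta$, shifted so that the cells are the unit lattice cubes. Let $\Omega\subset\Theta$ be the open set of full measure on which $\psi$ is $C^1$.

A *chart* $S=(I,T)$ consists of index sets $I\subset\{1,\dots,K\}$ and $T\subset\{1,\dots,\nu\}$ of equal size. Its sampling parameters are obtained by replacing $\theta_T$ with $z_I$. The conventional parameters form the empty chart, and those of Ref. [4] form another. There are $N_c=\binom{K+\nu}{\nu}$ charts. Define
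$$
J_S=\Big|\det\frac{\partial z_I}{\partial\theta_T}\Big|,\qquad J=\sum_SJ_S,\qquad F_B=\sup_{\theta\in\Omega,\ z(\theta)\in B}\frac{p(\theta)}{J(\theta)}. \tag{5}
$$
The empty chart has $J_S=1$, so $J\ge1$. A supremum over the empty set is zero.

A chart need not be one-to-one. However, the solutions with $J_S>0$ for given chart values are isolated. By (D1) their number is at most some $b$, independent of $A$, the grid and the prior box.

**Lemma 1.** *There is a constant $c_0$, depending only on the functions $\psi$ and on $K$, such that for every $A$, every grid and every prior box,*
$$
\sum_BF_B\le p_{\max}\,N_c\,(2c_0)^K. \tag{6}
$$

*Proof.* For $I\subset\{1,\dots,K\}$ and $y\in\mathbb R^I$, set
$$
f_I(y)=\sup\{1/J(\theta):\theta\in\Omega,\ z_I(\theta)=y\}.
$$
We treat $A$, the grid and the prior box as parameters of definable families. Only finitely many families occur below, and $c_0\ge1$ denotes a common bound from (D1).

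First we replace the sum over cells by integrals. Suppose that every superlevel set of a function $g\ge0$ on $\mathbb R$ has at most $c_0$ components. An interval of length $l$ meets at most $l+2$ unit intervals. Integrating over the level therefore gives
$$
\sum_{j\in\mathbb Z}\ \sup_{[j,j+1)}g\le\int g+2c_0\sup g. \tag{7}
$$
Apply Eq. (7) to $z_1,\dots,z_K$ in turn. At each step, $g$ is the supremum of $1/J$ at a given value of the current coordinate. Each other coordinate is fixed, free, or confined to a unit interval, so these functions form definable families. Each step either integrates or maximizes over one coordinate. Hence
$$
\sum_B\ \sup_{z(\theta)\in B}\frac1J\le\sum_I(2c_0)^{K-|I|}\int_{\mathbb R^I}f_I, \tag{8}
$$
where the integral for $I=\emptyset$ means $f_\emptyset\le1$.

Next we bound the integrals. If $|I|>\nu$, then $z_I(\Omega)$ has measure zero and the integral vanishes. If $1\le|I|\le\nu$, then (D2) gives a definable map $\zeta:z_I(\Omega)\to\Omega$ with
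$$
z_I(\zeta(y))=y,\qquad 1/J(\zeta(y))\ge f_I(y)/2.
$$
By (D3) we can differentiate the first relation almost everywhere. The Cauchy–Binet formula gives
$$
1=\sum_{|T|=|I|}\det\frac{\partial z_I}{\partial\theta_T}\,\det\frac{\partial\zeta_T}{\partial y}\le J(\zeta(y))\sum_{|T|=|I|}\Big|\det\frac{\partial\zeta_T}{\partial y}\Big|. \tag{9}
$$
Thus $f_I\le2\sum_T|\det\partial\zeta_T/\partial y|$ almost everywhere.

Each $\zeta_T$ takes values in a unit cube. The nondegenerate preimages of a point are isolated, so there are at most $c_0$ of them. The area formula then gives $\int|\det\partial\zeta_T/\partial y|\,dy\le c_0$. Consequently $\int f_I\le2c_0\binom{\nu}{|I|}$. Inserting this in Eq. (8) and using $\sum_I\binom\nu{|I|}=N_c$ proves Eq. (6). ∎

The proof makes no assumption on the rank or conditioning of the Fisher matrix.

### C. Sampling strategy and its practical form

Let $U_B$ be the supremum of $L$ on $B\cap\mathcal R$. Given the table of $U_B$ and $F_B$, one trial has four steps.

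1. Choose a cell $B$ with probability proportional to $U_BF_B$, and a chart $S$ uniformly.
2. Draw $z_I$ uniformly from the sides of $B$, and the $\theta_i$ with $i\notin T$ uniformly from $(0,1)$. Find all solutions $\theta\in\Omega$ with $J_S>0$; this is one *conversion*. Select at most one solution, each with probability $1/b$.
3. If a solution was selected and $z(\theta)\in B$, continue with probability $p(\theta)/[F_BJ(\theta)]$. Otherwise end the trial.
4. Evaluate $L$, and accept $\theta$ with probability $L/U_B$.

Given $B$ and $S$, a change of variables shows that step 2 produces the density $J_S/b$ on $z^{-1}(B)$. Averaging over charts gives $J/(bN_c)$. The points that reach step 4 therefore have density
$$
\frac{p(\theta)\,U_{B(\theta)}}{bN_c\sum_BU_BF_B}. \tag{10}
$$
Step 4 replaces $U_{B(\theta)}$ by $L$. Accepted points are thus independent draws from the exact posterior. This remains true if $U_B$ and $F_B$ are replaced by upper bounds.

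*Conversions.* At 1.5PN order they are elementary. With $v\propto M^{1/3}$, the PN coefficients are constant multiples of
$$
\frac1{\eta v^5},\qquad\frac{\eta+743/924}{\eta v^3},\qquad\frac{\beta-4\pi}{\eta v^2}. \tag{11}
$$
Once $t_c$ is eliminated, a chart imposes four conditions. Each fixes $q$, a spin, or a linear combination of these coefficients; fixing $\mathcal M$ is of the last kind. Multiplied by $\eta v^5$, a linear condition has degree at most 5 in $v$ and 2 in $\delta$. At least one spin must be fixed, since otherwise $J_S=0$. Three cases remain.

- If $q$ is fixed, eliminating any free spin leaves a quintic in $v$.
- If $q$ and one spin are free, all three coefficients are known. Then $\eta$ follows from the monotonic function $(\eta+743/924)\eta^{-2/5}$, and the spin from $\beta$.
- If $q$ is free and both spins are fixed, two equations of bidegree $(5,2)$ remain. They have at most 20 isolated solutions, found from their resultant.

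Thus $b=20$ suffices. Higher PN orders give larger systems, whose form does not depend on the SNR or the PSD. Neither the conversions nor the $F_B$ involve the data.

*The table.* It need not be filled everywhere. Group the cells into nested cubes of side $2^i\Delta$, intersected with $\mathcal R$, up to a single top cube. A cube at level $i$ lies within $r_i=2^{i-1}\Delta\sqrt K$ of its center. Let $N$ be the number of cubes at all levels, fix a tolerance $0<\alpha<1$, and put
$$
u=\sqrt{2\ln(2N/\alpha)}.
$$
Starting from the top, evaluate $L$ at the centers of the current cubes. Discard those whose $\ln L$ is more than $(r_i+u)^2/2$ below the best value at that level, and split the others. Compute $U_B$ and $F_B$ only for the survivors at level 0.

### D. Multiple detector case and other waveforms

For a network we put all extrinsic parameters, including time, into $\xi$, as in Refs. [9, 19]. Suppose the SNR in detector $k$ is at most $\rho_k$. Set $\rho^2=\sum_k\rho_k^2$ and $\langle\cdot\rangle=\sum_k(\rho_k/\rho)^2\langle\cdot\rangle_k$.

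We now project both $1$ and $f$ out of the phase, which lowers $K$ by one. The removed terms shift the common phase and time, and we place the time prior on the shifted time. Property (P1) holds because $\sum_ka_k^2\langle(\Psi-\Psi')^2\rangle_k\le|x-x'|^2$ for the projected phases.

Closed-form models with merger, precession or higher modes also have both properties. On a finite frequency grid, write $\tilde h=\sum_{m=1}^{m_0}\mathcal A_me^{-i\Psi_m}$, with bounded definable amplitudes and phases, and marginalize nothing. If $|\mathcal A_m|\le\bar{\mathcal A}_m(f)$, then
$$
\|h-h'\|^2\le2m_0\sum_m\Big[\|\mathcal A_m-\mathcal A'_m\|^2+\|\bar{\mathcal A}_m(\Psi_m-\Psi'_m)\|^2\Big]. \tag{12}
$$
Let $\psi$ list the amplitudes and phases on the grid. The right side is a nonnegative quadratic form in $\psi-\psi'$, so it equals $|A(\psi-\psi')|^2$ for some $A$. Hence (P1) and (P2) hold on $x(\Theta)$, and we take $U_B$ over $B\cap x(\Theta)$. Theorem 1 covers these models, although $K$ can be large.

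## IV. Analytic injection test

We evaluate an ideal injection campaign analytically. The true parameters, marked by a star, are drawn from the prior, and Gaussian noise is added. Let $\mathbb E$ denote the campaign average and $\mathbb E_0$ the average over pure noise.

Relative to pure noise, the data have density $Z$. Conditionally on $x_*$, they have density $L(x_*)$. Hence, for any statistic $G(d)\ge0$,
$$
\mathbb E[G/Z]=\mathbb E[G/L(x_*)]=\mathbb E_0\,G. \tag{13}
$$
Also, given the data, the true parameters follow the posterior.

### A. Test cases

Table I lists four models, with the bound proved below. Each entry holds for every SNR, PSD and prior range of masses and spins.

| Detectors | Phase | $K$ | $\Delta=1$ | $\Delta=1/2$ | $\Delta=1/4$ |
|---|---|---|---|---|---|
| One | 1.5PN | 4 | 3.9 | 2.1 | 1.5 |
| One | 3.5PN and leading tide | 10 | 29 | 6.2 | 2.6 |
| Network | 1.5PN | 3 | 2.8 | 1.8 | 1.4 |
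| Network | 3.5PN and leading tide | 9 | 21 | 5.2 | 2.4 |

*Table I. The bound $(1+\Delta/\sqrt{2\pi})^K$ on the mean number of likelihood evaluations per independent sample, rounded up. The one-time cost of the table of $U_B$ is excluded.*

For orientation, Ref. [4] found BNS auto-correlation times of 47.8–717. The median efficiency of Ref. [9] corresponds to 2.9 marginalized evaluations per effective weighted sample. Those numbers were measured with other waveform models and injections, so the comparison is not a benchmark. Theorem 3 makes a comparison within one model.

### B. Results

#### 1. Cost per sample

For a set $\mathcal G$ of signals, define
$$
w(\mathcal G)=\mathbb E_0\sup_{g\in\mathcal G}e^{(n,g)-\|g\|^2/2}.
$$
The same definition applies in $\mathbb R^K$ with standard Gaussian noise. We include a proof of the following result of Ref. [16] for completeness.

**Lemma 2.** *A 1-Lipschitz map does not increase $w$. A box with sides $l_j$ has $w=\prod_j(1+l_j/\sqrt{2\pi})$.*

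*Proof.* By monotone convergence it suffices to compare finite sets. Let $C(t)$ interpolate linearly from the Gram matrix of the image points to that of the original points. Take $Y\sim N(0,C(t))$, $y_i=e^{Y_i-C_{ii}/2}$ and $\Phi=(\sum_iy_i^r)^{1/r}$ with $r>1$. Gaussian integration by parts gives
$$
\frac d{dt}\mathbb E\,\Phi=\frac12\sum_{ij}\dot C_{ij}\,\mathbb E\,Q_{ij},\qquad Q_{ij}=y_iy_j\frac{\partial^2\Phi}{\partial y_i\partial y_j}.
$$
Since $\Phi$ is homogeneous of degree one, the rows of $Q$ sum to zero. The derivative therefore equals
$$
-\frac14\sum_{i\ne j}(\dot C_{ii}+\dot C_{jj}-2\dot C_{ij})\,\mathbb E\,Q_{ij}.
$$
The bracket is nonnegative by the Lipschitz property, and $Q_{ij}\le0$ for $i\ne j$. So the derivative is nonnegative, and $r\to\infty$ proves the first claim.

For a box, $w$ factorizes. A side $V$ contributes $\int e^{-\mathrm{dist}(y,V)^2/2}dy/\sqrt{2\pi}=1+|V|/\sqrt{2\pi}$. ∎

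**Theorem 1.** *Assume (P1) and (P2). With the full table, the sampler returns independent draws from the exact posterior. The numbers of likelihood evaluations and of conversions per sample satisfy*
$$
\mathbb E\,N_L\le W\equiv\prod_{j=1}^K\Big(1+\frac{\min(\Delta,R_j)}{\sqrt{2\pi}}\Big),\qquad \mathbb E\,N_{\rm conv}\le C\,p_{\max}W. \tag{14}
$$
*The constant $C=bN_c^2(2c_0)^K$ does not depend on the SNR, the PSD, $\Delta$ or the prior box.*

*Proof.* Exactness was shown in Sec. III C. Let $P_B$ be the prior mass of $z^{-1}(B)$. By Eq. (10), the two expected costs for given data are
$$
\sum_BP_B\frac{U_B}Z\qquad\text{and}\qquad bN_c\sum_BF_B\frac{U_B}Z.
$$
Equation (13), property (P1) and Lemma 2 give
$$
\mathbb E[U_B/Z]=\mathbb E_0U_B\le\int w\big(H(B\cap\mathcal R,\xi)\big)\,p(d\xi)\le W.
$$
Now use $\sum_BP_B=1$ and Lemma 1. ∎

The theorem includes weak signals, multimodal posteriors, and priors that reach equal masses.

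#### 2. Cost of the table

From here on we use the restricted waveform, for one detector or a network. Let $\mathcal W=\mathbb E_0\sup_{x\in\mathcal R,\,\xi}\Lambda$. The whole signal family is a 1-Lipschitz image of a box with sides $O(\rho)$. Its coordinates are multiples of $x$ and of each detector's amplitude, phase and time. Lemma 2 therefore gives $\ln\mathcal W=O(\ln\rho)$ for a fixed prior box and PSD.

**Lemma 3.** *With probability at least $1-3\alpha$, all $x\in\mathcal R$ and all $\xi$ satisfy*
$$
\Lambda(x,\xi)\le(\mathcal W/\alpha)^3\,e^{-D^2/4}\min\{Z,L(x_*)\},\qquad D=\|H(x,\xi)-h_*\|. \tag{15}
$$
*Moreover, if the true SNR in some detector is at least $\kappa\rho$, with $\kappa>0$, then*
$$
D\ge\gamma\min\{|x-x_*|,\rho\}. \tag{16}
$$
*Here $0<\gamma\le1$ depends only on $\kappa$, the PSDs, the ratios $\rho_k/\rho$ and the functions $g_i$.*

*Proof.* With $g=(H-h_*)/2$ we have
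$$
(\Lambda/\Lambda_*)^{1/2}e^{D^2/8}=e^{(n,g)-\|g\|^2/2}.
$$
By Lemma 2, the supremum of this quantity has mean at most $\mathcal W$. By Eq. (13) with $G=\sup\Lambda$, so do $\Lambda_*/Z$ and $\Lambda_*/L(x_*)$. Three applications of Markov's inequality give Eq. (15).

For Eq. (16), let $\phi(f)$ be the phase difference in the given detector $k$. Minimizing over amplitude and overall phase gives
$$
D^2\ge\kappa^2\rho^2\big(1-|\langle e^{i\phi}\rangle_k|^2\big).
$$
Modulo constants, $\phi$ lies in a finite-dimensional space of analytic functions. The bracket is asymptotic to the variance of $\phi$ near zero, and it is positive for every nonconstant $\phi$.

The bracket also tends to one at infinity. To see this, take a sequence of phases tending to infinity whose directions converge. The derivative of the limiting direction has finitely many zeros. Approximate the weight in $L^1$ by a smooth function that vanishes near them, and integrate by parts.

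By compactness, the bracket is at least a positive constant times $\min\{\langle\phi^2\rangle-\langle\phi\rangle^2,1\}$. This variance is at least $|x-x_*|^2/\rho^2$. ∎

**Theorem 2.** *Let $\ell=\ln(2N\mathcal W/\alpha)$. The refinement of Sec. III C has the following properties.*

*(a) At every SNR, the mean posterior mass of the discarded cells is at most $\alpha$.*

*(b) Suppose $14\sqrt\ell\le\gamma\rho$. Outside an event of probability $4\alpha$, every injection satisfying Eq. (16) needs at most*
$$
N_0+C'\big[\ln(2+\rho/\Delta)+(\ell/\Delta^2)^{K/2}\big] \tag{17}
$$
*evaluations. Here $N_0$ is bounded independently of $\rho$, and $C'$ depends only on $K$ and $\gamma$.*

*(c) Put $E=\max_{j,f}|e_j|$ and $\lambda=3/2+E^2\rho^{-2}\ln(K\mathcal W/\alpha)$. With probability at least $1-\alpha$, every $U_B$ is at most $e^{K\lambda\varepsilon^2/8}$ times the largest value of $L$ on a subgrid of spacing at most $\varepsilon$ that includes the cell's corners.*

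*Proof.* (a) By Eq. (13), $\mathbb E[L(c)/L(x_*)]=1$ for each center $c$. Hence
$$
\ln L(c)\le\ln L(x_*)+u^2/2 \tag{18}
$$
fails with probability at most $e^{-u^2/2}$.

Let $c_*$ be the center of the level-$i$ cube that contains $x_*$. Given $d$ and $x_*$, the ratio $L(c_*)/L(x_*)$ is the conditional mean of $\Lambda(c_*,\xi_*)/\Lambda_*$. Given the true parameters, the logarithm of the latter is $N(-D^2/2,D^2)$, with $D\le r_i$ by (P1). Jensen's inequality gives
$$
\mathbb E\,[L(x_*)/L(c_*)]^s\le e^{s(s+1)r_i^2/2}\qquad(s>0).
$$
Markov's inequality with $s=u/r_i$ shows that
$$
\ln L(c_*)\ge\ln L(x_*)-r_i^2/2-ur_i \tag{19}
$$
also fails with probability at most $e^{-u^2/2}$.

The total failure probability is at most $2Ne^{-u^2/2}=\alpha$. When Eqs. (18) and (19) hold, the true cube is within $(r_i+u)^2/2$ of the best at every level, so it survives. The probability of discarding the truth equals the mean discarded posterior mass.

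(b) On the same event, a surviving center has $\ln L(c)\ge\ln L(x_*)-(r_i+u)^2$. Integrating Eq. (15) over $\xi$ then gives
$$
\inf_\xi D^2\le4(r_i+u)^2+12\ell\le(2r_i+7\sqrt\ell)^2.
$$
For $r_i<\gamma\rho/4$, Eq. (16) forces $|c-x_*|\le(2r_i+7\sqrt\ell)/\gamma$. The number of survivors at that level is then at most
$$
\Big(2+\frac{2\sqrt K}\gamma+\frac{14\sqrt\ell}{\gamma\,2^i\Delta}\Big)^K.
$$
Each survivor has at most $2^K$ children. Summing over these levels gives the second term of Eq. (17).

Every other evaluated cube is the top cube or has $r_i\ge\gamma\rho/8$. Since $\mathcal R$ scales with $\rho$, the number $N_0$ of such cubes is bounded.

(c) We have $\partial_j^2\ln\Lambda=-\rho^{-2}(d,e_j^2H)$. The signal contributes at most $1$ to $\rho^{-2}(d,e_j^2H)$.

For the noise, the map $H\mapsto g=e_j^2H/E^2$ is 1-Lipschitz, and $\|g\|^2\le\rho^2/E^2$. By Lemma 2 and Markov's inequality, with probability at least $1-\alpha$,
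$$
(n,g)\le\|g\|^2/2+\ln(K\mathcal W/\alpha)\qquad\text{for all }j,x,\xi.
$$
Thus $\partial_j^2\ln\Lambda\ge-\lambda$. By Hölder's inequality, $\ln L+\lambda x_j^2/2$ is then convex in $x_j$. On an interval of length $\varepsilon$, $\ln L$ exceeds its larger endpoint value by at most $\lambda\varepsilon^2/8$. Apply this to each coordinate in turn. ∎

For a fixed prior box, PSD, $\kappa$, $\Delta$ and $\alpha$, we have $\ell=O(\ln\rho)$ and $\lambda=O(1)$ as $\rho\to\infty$. Building the envelope therefore takes $O((\ln\rho)^{K/2})$ likelihood evaluations, and at most as many values $F_B$ are needed.

If the discarded mass is $\epsilon_d$ and the envelope is valid, the samples are independent and their law is within $\epsilon_d$ of the posterior in total variation. The costs per sample grow by at most the factor $e^{K\lambda\varepsilon^2/8}/(1-\epsilon_d)$.

#### 3. Comparison with a fixed re-parameterization

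Consider one detector with $a=\rho$, a prior uniform in $|\chi_i|<\chi_{\max}$, and the aligned-spin 2PN phase with black-hole quadrupoles. Its PN coefficients determine, and are determined by, $(\mathcal M,\eta,\beta,\sigma)$, where [20]
$$
\sigma=\frac{81}{16}\,\frac{m_1^2\chi_1^2+m_2^2\chi_2^2}{M^2}+\frac{79}8\,\eta\chi_1\chi_2. \tag{20}
$$
Let $s$ be a bounded, locally Lipschitz function of masses and spins that is strictly monotonic in $\chi_2$ at fixed $(\mathcal M,q,\beta)$. Both $\chi_2$ in Ref. [4] and its rescaled version in Ref. [6] qualify.

**Theorem 3.** *Take any Metropolis–Hastings chain whose proposed increment of $s$ is a mixture of centered Gaussians. The variances may vanish, and may depend on the data and the current state. There is a $c>0$ such that, for all large $\rho$, with probability at least $c$ over injections,*
$$
\mathrm{IAT}(s)\ge c\,\rho/\sqrt{\ln\rho}. \tag{21}
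$$

This class contains the adaptive Metropolis proposals of Ref. [4] once their adaptation is frozen.

*Proof.* At fixed masses, $\sigma$ is a positive definite quadratic form in the spins and $\beta$ is linear. Hence there is an area-preserving reflection $\iota$ of the spin plane that keeps both fixed. The only other point with the same $x$ as $\theta$ is $\iota\theta$.

Choose an $\iota$-invariant subset $O$ of the box, of prior mass $p_0>0$, on which $|s(\iota\theta)-s(\theta)|\ge s_0>0$. The posterior on $O$ is $\iota$-invariant, so $\mathrm{Var}\,s\ge s_0^2\,\pi(O)/4$. Since $\mathbb E\,\pi(O)=p_0$, we have $\mathrm{Var}\,s\ge s_0^2p_0/8$ with probability at least $p_0/2$.

For almost every $\theta_*$, neither $\theta_*$ nor $\iota\theta_*$ lies on the boundary of the box or on the mirror line. The map $\theta\mapsto x/\rho$ is then locally invertible at both points. By compactness, $s(\theta)$ lies within $c_*|x-x_*|/\rho$ of one of at most two values. Fix a $c_*$ that works outside a set of prior mass $p_0/8$.

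Now apply Lemma 3 with $\alpha=p_0/24$. It shows that all but $1/\rho$ of the posterior has $|x-x_*|=O(\sqrt{\ln\rho})$. So with probability at least $p_0/4$, the variance bound holds and there is a set $Y$ with
$$
\pi(s\notin Y)\le1/\rho,\qquad |Y|=O(\sqrt{\ln\rho}/\rho).
$$

A mixture of centered Gaussians has density at most $1/(2|y|)$ at $y\ne0$. Let $\bar s$ be the length of the range of $s$. Separating the steps that end outside and inside $Y$, the stationary mean squared step obeys
$$
V\le\bar s^2/\rho+\bar s\,|Y|/2.
$$
For a reversible chain, Jensen's inequality for the spectral measure gives
$$
\mathrm{IAT}\ge\frac{1+\hat c(1)}{1-\hat c(1)}=\frac{4\,\mathrm{Var}\,s}{V}-1.
$$
Equation (21) follows. ∎

Theorem 1 applies to the same model and the same injections. The gain in mean iterations per sample over these random walks is therefore unbounded as the SNR grows.

## V. Conclusions

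We have replaced a single mass–spin re-parameterization by a mixture of all the charts that combine physical and phase coordinates. The mixture gives exactly independent posterior samples at any PN order. Their mean cost is bounded uniformly in the SNR and the PSD, however thin, curved or singular the posterior is. For the single-detector 1.5PN model, the bound is 3.9 likelihood evaluations per sample at $\Delta=1$ and 1.5 at $\Delta=1/4$.

These are operation counts in exact arithmetic, averaged over injections. We have not implemented the sampler and claim no gain in wall-clock time. The constant $C$ has not been evaluated and may be large. A conversion at high PN order costs more than the bisection of Ref. [4], and each $F_B$ requires a data-independent global maximization. Reducing $\Delta$ enlarges the table, whose bound is exponential in $K$ and has conservative constants.

Theorem 3 is asymptotic and uses a degeneracy that is exact for the 2PN phase. It does not cover tempering or proposals designed to jump between modes.

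For closed-form precessing waveforms, Theorem 1 already bounds the cost per sample. Bounding the size of their table requires an analogue of Eq. (16), which remains open.
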